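\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\DeclareMathOperator{\ad}{ad}
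\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\spn}{span}

\title[Spaces without sub-Riemannian structures]{Homogeneous spaces without proper sub-Riemannian structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the homogeneous spaces $G/H$, with $G$ connected and $H$ compact, on which every invariant distribution is integrable. Equivalently, these are the spaces on which every invariant sub-Riemannian structure is Riemannian. The problem was posed by Berestovskii in 1989. Each such space is built from isotropy irreducible spaces and one linear representation, subject to four conditions that are necessary and sufficient. For connected $H$, and in particular for all simply connected spaces, we determine the representations that can occur.
\end{abstract}

\maketitle

\section{Introduction}
Sub-Riemannian geometry is forced on anyone who studies homogeneous length spaces. By a theorem of Berestovskii \cite{Ber89a,Ber89b}, an invariant length metric inducing the manifold topology on a homogeneous space $G/H$, with $G$ connected and $H$ compact, comes from an invariant norm on an invariant bracket-generating distribution. He also showed that this distribution is always the whole tangent bundle exactly when all invariant distributions on $G/H$ are integrable, and he asked for a classification of the spaces with this property. We will call them \emph{holonomic}.

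Symmetric spaces and isotropy irreducible spaces are holonomic. The holonomic Lie groups are the abelian groups and the groups of translations and homotheties of $\R^n$, by a result of Milnor \cite{Mil76}. The compact, simply connected holonomic spaces are the products of isotropy irreducible spaces \cite{Ber92,Ber95}. The closest earlier work is that of Gorbatsevich \cite{Gor08}, continued in \cite{BeGo14}. For connected $H$, these papers treat semisimple and solvable groups $G$ and give necessary conditions in general: the nilradical is abelian, it has an abelian complement in the radical, and the isotropy algebra meets the noncompact part of a Levi factor in a maximal compact subalgebra. They also construct examples as semidirect products, from representations in which every $H$-invariant subspace is $G$-invariant. Berestovskii and Nikonorov \cite{BeNi26} recently gave examples with invariant metrics that are not geodesic orbit, and they record that the classification problem is unsolved.

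We solve it here. Our results for a space $G/H$ with Lie algebras $\fh \subseteq \fg$ are the following.
\begin{enumerate}[\rm (i)]
\item The space is holonomic if and only if $\fg = \fl \ltimes V$, where $V$ is abelian, $\fl$ is reductive and contains $\fh$, and four conditions hold. One says that $\fl/\fh$ splits into isotropy irreducible and abelian factors, and the other three concern the module $V$. The group $H$ may be disconnected. See Theorem~\ref{th:Structure}.
\item For connected $H$, the summands of $V$ are obtained from tensor products of modules over the isotropy irreducible factors. Over the isotropy algebra, each tensor factor either stays irreducible or splits into two dual summands. See Proposition~\ref{prop:Real}.
\item We list all modules of these two kinds for all isotropy irreducible pairs. The main step is an inequality for Casimir operators which, for most pairs, leaves only a few fundamental modules to consider. See Theorem~\ref{th:Tables} and Proposition~\ref{prop:Level}.
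\item Together, these results give all simply connected holonomic spaces and tell us when two of them are equivalent. See Theorem~\ref{th:All}.
\end{enumerate}
For disconnected $H$, the criterion in (i) is complete, but we do not tabulate the modules. The modules in (iii) that stay irreducible are contained in Dynkin's classification \cite{Dyn52a}, and our argument recovers them. Some of those that split are known from the study of disconnected irreducible subgroups \cite{Gha10,BGMT15}.

Section~\ref{sec:Prelim} contains the definitions and recalls the isotropy irreducible pairs. We prove the structure theorem in Section~\ref{sec:Structure}, determine the modules in Section~\ref{sec:Modules}, and assemble the simply connected spaces in Section~\ref{sec:All}. The facts from representation theory used in Section~\ref{sec:Modules} are collected in Appendix~\ref{sec:App}.

\section{Preliminaries} \label{sec:Prelim}
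\subsection{Notation}
Throughout, $G$ is a connected Lie group and $H$ is a compact subgroup such that $G$ acts effectively on $G/H$. All modules are finite dimensional. We write $V^H$ for the fixed vectors of an $H$-module $V$. A module is \emph{isotypic} if it is a sum of isomorphic irreducible modules. An irreducible complex module of a real Lie algebra is of \emph{real type} if it is the complexification of a real module.

The subscript in $\fsl_n$, $\fso_n$ and $\fsp_{2n}$ is the dimension of the natural module $N$. We write $S^k_0$ and $\Lambda^k_0$ for the trace-free parts of the symmetric and exterior powers. The symbol $\Sigma$ denotes the spin module of $\fso(N)$ if $\dim N$ is odd, and either half-spin module if $\dim N$ is even. Other modules are sometimes named by their dimension. The irreducible module with highest weight $\lambda$ is $W(\lambda)$, and $\omega_1, \omega_2, \dots$ are the fundamental weights in Bourbaki's numbering.

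\subsection{Invariant distributions}
Invariant distributions on $G/H$ correspond to $H$-invariant subspaces $\fq$ with $\fh \subseteq \fq \subseteq \fg$. The distribution is integrable if $\fq$ is a subalgebra, and bracket-generating if $\fq$ generates $\fg$.

\begin{definition}
The space $G/H$ is holonomic if every $H$-invariant subspace of $\fg$ containing $\fh$ is a subalgebra.
\end{definition}

Suppose that such a subspace $\fq$ is not a subalgebra. Adding to $\fq$ an invariant complement of the subalgebra that it generates, we get a proper invariant subspace that generates $\fg$. Since $H$ is compact, the corresponding distribution has an invariant metric. Hence $G/H$ is holonomic if and only if all its invariant bracket-generating sub-Riemannian structures are Riemannian, as shown in \cite{Ber89b}.

\subsection{Isotropy irreducible pairs}
An \emph{irreducible pair} consists of a real semisimple Lie algebra and a compactly embedded subalgebra that contains no nonzero ideal and acts irreducibly on the quotient. These pairs were classified by Cartan in the symmetric case, see \cite[Chapter~X]{Hel78}, and by Manturov, Wolf and Kr\"amer \cite{Man66,Wol68,Kra75} in general. See also \cite[Chapter~7]{Bes87}.

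\begin{theorem} \label{th:Wolf}
The complexification $(\fs,\fu)$ of an irreducible pair is one of the following.
\begin{enumerate}[\rm (a)]
\item A symmetric pair with $\fs$ simple, or $(\fu \oplus \fu, \fu)$ with $\fu$ simple and diagonal.
\item A pair in Table~\ref{tab:Classical}. Here $\fs$ is classical and its natural module $N$ is irreducible over $\fu$.
\item One of six non-symmetric pairs in which $\fs$ is exceptional and $\fu$ is the fixed algebra of an inner automorphism of order three.
\item One of the nine pairs marked with $\dagger$ in Table~\ref{tab:Exceptional}.
\end{enumerate}
In the last three cases the real pair is compact.
\end{theorem}

Isotropy irreducible spaces with disconnected isotropy group are studied in \cite{WaZi91}. We will not need their list.

\section{The structure of holonomic spaces} \label{sec:Structure}
\subsection{A criterion for arbitrary compact isotropy}

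\begin{theorem} \label{th:Structure}
Let $V$ be the nilradical of $\fg$. The space $G/H$ is holonomic if and only if $V$ is abelian and $\fg = \fl \ltimes V$ for an $H$-invariant subalgebra $\fl \supseteq \fh$ with the following properties.
\begin{enumerate}[\rm (i)]
\item There are decompositions into ideals
$$\fl = \fk \oplus \fa \oplus \fl_1 \oplus \cdots \oplus \fl_r, \qquad \fh = \fk \oplus \fh_1 \oplus \cdots \oplus \fh_r,$$
where $\fa$ is abelian, $\fl_i$ is semisimple and $\fh_i = \fh \cap \fl_i$ contains no nonzero ideal of $\fl_i$. The $H$-modules $\fm_i = \fl_i/\fh_i$ are irreducible and pairwise non-isomorphic.
\item Every $H$-invariant subspace of $V$ is $\fl$-invariant.
\item No $\fm_i$ is isomorphic to an $H$-submodule of $V$.
\item Either $[\fa, V^H] = 0$ or $\dim \fa = 1$.
\end{enumerate}
\end{theorem}

We make two observations before the proof. Since $G$ is connected, $H$ acts on $\fl \cong \fg/V$ by inner automorphisms. It therefore preserves every ideal of $\fl$ and fixes the center pointwise. Next, if (ii) holds, then every line in $V^H$ is $\fl$-invariant. Hence there is some $\alpha \in \fa^*$ with
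\begin{equation} \label{Fixed}
[\fl_i, V^H] = 0, \qquad [x,v] = \alpha(x) v \quad \text{for $x \in \fa$, $v \in V^H$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:Structure}]
We assume in the first three steps that $G/H$ is holonomic. For connected $H$, the first two steps overlap with \cite{Gor08} and \cite{Ber92,Ber95}.

\emph{Step 1: the nilradical.} If $x \in \fh \cap V$, then $\ad x$ is both semisimple and nilpotent. Thus $x$ is central, and $x = 0$ because the action is effective. We can therefore choose an $H$-invariant complement $\fl$ of $V$ containing $\fh$. It is a subalgebra. It is also reductive, since the bracket of $\fg$ with its radical lies in $V$.

For an $H$-invariant subspace $E \subseteq V$, the space $\fl \oplus E$ is a subalgebra, and $E = (\fl \oplus E) \cap V$ is an ideal in it. This proves (ii), and shows that $E$ is a subalgebra. Take $E$ to be a complement of $[V,V]$ in $V$. Such a complement generates the nilpotent algebra $V$, so $E = V$ and $V$ is abelian.

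\emph{Step 2: the reductive part.} Let $B$ be the orthogonal sum of the Killing form of $[\fl,\fl]$ and a negative definite form on the center of $\fl$. It is nondegenerate and invariant under $\fl$ and $H$. It is negative definite on $\fh$, because $\ad x$ is skew-symmetric for an $H$-invariant inner product when $x \in \fh$. Hence $\fl = \fh \oplus \fm$ with $\fm = \fh^\perp$. Diagonalizing $B$ with respect to such an inner product, we can write $\fm$ as a $B$-orthogonal sum of irreducible $H$-modules.

Let $\fp$ and $\fp'$ be two different summands. Then $[\fp,\fp] \subseteq \fh \oplus \fp$, so
$$B([\fp,\fp'],\fh) = B(\fp,[\fp',\fh]) = 0, \qquad B([\fp,\fp'],\fp) = B([\fp,\fp],\fp') = 0,$$
and similarly $B([\fp,\fp'],\fp') = 0$. Since $[\fp,\fp'] \subseteq \fh \oplus \fp \oplus \fp'$, we conclude that $[\fp,\fp'] = 0$. It follows that $\fp + [\fp,\fp]$ is an ideal of $\fl$ contained in $\fh \oplus \fp$.

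The summands with $[\fp,\fp] = 0$ are abelian ideals and hence central. Let $\fa$ be their sum, and call the other summands $\fm_1, \dots, \fm_r$. Each $\fm_i$ is irreducible of dimension at least two, so it projects to zero in the center. The ideals $\fl_i = \fm_i + [\fm_i,\fm_i]$ are therefore semisimple. They commute with each other, and $\fl_i = \fh_i \oplus \fm_i$ with $\fh_i = \fh \cap \fl_i$. An ideal of $\fl_i$ inside $\fh_i$ commutes with $\fm_i$, hence with $\fl_i$, and so is zero. The orthogonal complement $\fk$ of $\fa \oplus \fl_1 \oplus \cdots \oplus \fl_r$ is an ideal orthogonal to $\fm$, so it lies in $\fh$. This gives the decompositions in (i).

\emph{Step 3: graphs of equivariant maps.} Suppose that $\varphi: \fm_i \to \fm_j$ is an isomorphism of $H$-modules with $i \neq j$. For every $t \in \R$, the sum of $\fh$ and the graph of $t\varphi$ is a subalgebra. This means that
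$$t \varphi([x,y]_{\fm}) = t^2 [\varphi x, \varphi y]_{\fm}, \qquad x,y \in \fm_i.$$
Hence $[\fm_i,\fm_i] = \fh_i$. But $\fh_i$ acts trivially on $\fm_j$, and so also on $\fm_i$. This makes $\fl_i$ nilpotent, which is a contradiction. The proof of (i) is complete.

Next, let $\varphi: \fm_i \to V$ be $H$-equivariant, and extend it by zero on $\fh_i$. The graph of the extension is the intersection of the subalgebras $\fh \oplus \operatorname{graph}(\varphi|\fm_i)$ and $\fl_i \oplus V$. Thus
$$\varphi([x,y]) = [x,\varphi y] - [y, \varphi x], \qquad x,y \in \fl_i.$$
By Whitehead's first lemma, $\varphi(x) = [x,v]$ for some $v \in V$. As $\varphi$ is equivariant, we may replace $v$ by its average over $H$. Then $\varphi = 0$ by \eqref{Fixed}, which proves (iii).

If (iv) fails, we can choose nonzero elements $x,y \in \fa$ and $v \in V^H$ with $\alpha(x) = 1$ and $\alpha(y) = 0$. The bracket $[x,y+v] = v$ is then not in the invariant subspace $\fh \oplus \spn\{x, y+v\}$. Hence (iv) holds.

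\emph{Step 4: the converse.} Assume (i)--(iv). Identify $\fm_i$ with an invariant complement of $\fh_i$ in $\fl_i$. It is not the trivial module, since otherwise $\fh_i$ would be an ideal of codimension one. Let $V'$ be the invariant complement of $V^H$ in $V$. By (i) and (iii), no two of the $H$-modules
$$\fm_1, \quad \dots, \quad \fm_r, \quad \fa \oplus V^H, \quad V'$$
have an irreducible summand in common. Any invariant subspace containing $\fh$ therefore has the form
$$\fq = \Big(\fh + \sum_{i \in I} \fl_i\Big) \oplus \fq_0 \oplus \fq', \qquad \fq_0 \subseteq \fa \oplus V^H, \quad \fq' \subseteq V'.$$
The first term is a subalgebra that commutes with $\fq_0$ by \eqref{Fixed}, and $\fq'$ is an ideal of $\fg$ by (ii). It remains to see that $\fq_0$ is a subalgebra. This is clear if $[\fa,V^H] = 0$. If $\fa = \R x$, it follows from
$$[sx+v, tx+w] = \alpha(x) \big( s(tx+w) - t(sx+v) \big), \qquad v,w \in V^H. \qedhere$$
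\end{proof}

\subsection{Decomposition of the nilradical}
Condition (ii) can be expressed in terms of irreducible summands.

\begin{lemma} \label{lemma:Summands}
Condition {\rm (ii)} of Theorem~\ref{th:Structure} holds if and only if there is an isomorphism of $\fl$-modules
$$V \cong V_1^{n_1} \oplus \cdots \oplus V_t^{n_t}$$
such that $V_1, \dots, V_t$ are irreducible and pairwise non-isomorphic as $H$-modules, and $\End_H V_j = \End_{\fl} V_j$ whenever $n_j \geq 2$.
\end{lemma}

\begin{proof}
As $G$ is connected and $V$ is abelian, all $\fl$-submodules of $V$ and all $\fl$-linear maps between them are compatible with $H$. Assume (ii) and decompose $V$ into irreducible $H$-modules. These are $\fl$-invariant. The graph of an $H$-equivariant map between two different summands is $\fl$-invariant as well, so the map is $\fl$-linear. This gives the decomposition and the equality of endomorphism rings.

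Conversely, an $H$-invariant subspace is the sum of its intersections with the $V_j^{n_j}$. For $n_j = 1$, this intersection is $0$ or $V_j$. For $n_j \geq 2$, it is the image of a projection with matrix entries in $\End_H V_j = \End_{\fl} V_j$. In both cases it is $\fl$-invariant.
\end{proof}

\begin{example}
\begin{enumerate}[\rm (a)]
\item The space $(\mathrm{SL}(3,\R) \ltimes V)/\mathrm{SO}(3)$ is holonomic for $V = \R^3 \oplus \R^3$, but not for $V = \R^3 \oplus (\R^3)^*$. The space $(\mathrm{SL}(2,\R) \ltimes V)/\mathrm{SO}(2)$ is holonomic for $V = \R^2$, but not for $V = \R^2 \oplus \R^2$.
\item The space $(\mathrm{SO}(7) \ltimes S^k_0 \R^7)/G_2$ is holonomic for every $k \geq 2$. For $k = 1$ it satisfies all conditions except (iii).
\item Embed the icosahedral group in $\mathrm{SO}(3) \times \mathrm{SO}(3)$ by two irreducible representations. The quotient is holonomic exactly when they are inequivalent.
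\end{enumerate}
\end{example}

\section{Modules that are irreducible over the isotropy algebra} \label{sec:Modules}
\subsection{Reduction to one factor}
From now on $H$ is connected. The pairs $(\fl_i,\fh_i)$ of Theorem~\ref{th:Structure} are then irreducible pairs. The modules $\fm_i$ are automatically non-isomorphic, since $\fh_i$ acts nontrivially on $\fm_i$ only. By Lemma~\ref{lemma:Summands}, we must find the real $\fl$-modules that are irreducible over $\fh$.

\begin{definition}
Let $(\fs,\fu)$ be the complexification of an irreducible pair. A nontrivial irreducible $\fs$-module is of the first kind if it is irreducible over $\fu$. It is of the second kind if it is isomorphic over $\fu$ to $U \oplus U^*$ with $U$ irreducible. We allow $U \cong U^*$.
\end{definition}

Let $E$ be an irreducible real $\fl$-module and let $W$ be an irreducible summand of $E \otimes \C$. We can write
$$W = W_0 \otimes W_1 \otimes \cdots \otimes W_r,$$
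where $W_i$ is an irreducible complex module of $\fl_i$ for $i \geq 1$, and $W_0$ is an irreducible complex module of $\fk$ on which $\fa$ acts by scalars.

\begin{proposition} \label{prop:Real}
The module $E$ is irreducible over $\fh$ if and only if one of the following holds.
\begin{enumerate}[\rm (a)]
\item Each of $W_1, \dots, W_r$ is trivial or of the first kind. Furthermore, if $W$ is of real type over $\fh$, then it is of real type over $\fl$.
\item One of $W_1, \dots, W_r$ is of the second kind, and the others are trivial or of the first kind. Furthermore, $W$ is of real type over $\fl$, while its two summands over $\fh$ are not of real type.
\end{enumerate}
\end{proposition}

The type of an irreducible module is determined from its highest weight by classical rules, see \cite[\S 8]{Oni04}.

\begin{proof}
The number of summands of $W$ over $\fh$ is the product of the numbers of summands of the $W_i$ over $\fh_i$. If $W$ is not of real type over $\fl$, then $E$ is $W$ viewed as a real module. This is irreducible over $\fh$ exactly when $W$ is irreducible and not of real type over $\fh$.

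If $W$ is of real type over $\fl$, then $W = E \otimes \C$. In this case $E$ is irreducible over $\fh$ exactly when $W$ is irreducible over $\fh$, or has two summands that are not of real type. These summands are then conjugate. Since $\fh$ acts unitarily, they are dual, so the one reducible factor $W_i$ is of the second kind.
\end{proof}

The rest of this section proves the following result.

\begin{theorem} \label{th:Tables}
Let $(\fs,\fu)$ be the complexification of an irreducible pair. A nontrivial irreducible $\fs$-module $W$ is of the first or second kind if and only if $(\fs,\fu,W)$ or $(\fs,\fu,W^*)$ is isomorphic to a triple in the corresponding column of Table~\ref{tab:Symmetric} or Table~\ref{tab:Classical}.
\end{theorem}

\begin{table}[ht]
\small
$\begin{array}{ll|l|l}
\fs & \fu & \text{first kind} & \text{second kind} \\ \hline
\fu \oplus \fu & \fu & W(\lambda) \otimes \C, \ \lambda \neq 0 & \\
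\fsl_n & \fso_n & \Lambda^k N, \ 2k \neq n & \Lambda^{n/2} N, \ n \equiv 2 \\
\fsl_{2n}, \ n \geq 2 & \fsp_{2n} & S^k N, \ k \geq 1 & \\
\fsl_{2n} & \fgl_{2n-1} & & \Lambda^n N \\
\fso_{2n}, \ n \geq 3 & \fso_{2n-1} & W(k\omega_n), \ k \geq 1 & \\
\fso_{p+q}, \ p+q \geq 5 & \fso_p \oplus \fso_q & \Sigma, \ p,q \text{ odd} & \Sigma, \ p \equiv 2, \ q \not\equiv 0 \\
\fso_{2n}, \ n \geq 3 & \fgl_n & & N \\
\fsp_{2n} & \fgl_n & & N \\
G_2 & \fsl_2 & 7 & \\
E_6 & \fsp_8, \ \fsl_3 \text{ or } G_2 & 27 & \\
E_7 & \fsl_8 \text{ or } \fsl_3 & & 56
\end{array}$
\medskip
\caption{Symmetric pairs and pairs with $\fs$ exceptional. Congruences are modulo $4$.} \label{tab:Symmetric}
\end{table}

\begin{table}[ht]
\footnotesize
\renewcommand{\arraystretch}{1.2}
$\begin{array}{lll|l|l|l}
\fs & \fu & N & c_{\fu}(N) & \text{first kind} & \text{second kind} \\ \hline
\fsl(N) & \fsl_p \oplus \fsl_q & \C^p \otimes \C^q & \geq 3/4 & N & \\
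& \fsl_n, \ n \geq 5 & \Lambda^2 \C^n & \frac{(n-2)(n+1)}{n^2} & N, \ \Lambda^2 N & \Lambda^5 N \ (n=5) \\
& \fsl_n, \ n \geq 3 & S^2 \C^n & \frac{(n+2)(n-1)}{n^2} & N, \ \Lambda^2 N & \Lambda^3 N \ (n=3), \\
& & & & & \Lambda^5 N \ (n=4) \\
& \fso_{10} & 16 & 45/64 & \Lambda^k N, \ k \leq 3 & \\
& E_6 & 27 & 13/18 & \Lambda^k N, \ k \leq 4 & \\ \hline
\fsp(N) & \fsl_2 \oplus \fso_n, \ n \geq 3 & \C^2 \otimes \C^n & \geq 3/4 & N & \\
& \fsl_2 & S^3 \C^2 & 15/8 & \Lambda^k_0 N, \ k \leq 2 & \\
& \fsp_6 & \Lambda^3_0 \C^6 & 15/16 & \Lambda^k_0 N, \ k \leq 3 & \\
& \fsl_6 & \Lambda^3 \C^6 & 7/8 & \Lambda^k_0 N, \ k \leq 2 & \Lambda^3_0 N \\
& \fso_{12} & 32 & 33/40 & \Lambda^k_0 N, \ k \leq 3 & \\
& E_7 & 56 & 19/24 & \Lambda^k_0 N, \ k \leq 5 & \\ \hline
\fso(N) & \text{simple, rank } n \geq 2 & \fu & 1 & N, \ \Sigma \ (n=2) & \Sigma \ (n=3,4) \\
& \fso_n, \ n \geq 5 & S^2_0 \C^n & \frac{n}{n-2} & N, \ \Sigma \ (n=5) & \Sigma \ (n=6,7,9) \\
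& \fsp_{2n}, \ n \geq 3 & \Lambda^2_0 \C^{2n} & \frac{n}{n+1} & N, \ \Sigma \ (n=3) & \Sigma \ (n=4,5) \\
& F_4 & 26 & 2/3 & N, \ \Sigma & \\
& \fsp_8 & \Lambda^4_0 \C^8 & 6/5 & N & \\
& \fsl_2 \oplus \fsp_{2n}, \ n \geq 3 & \C^2 \otimes \C^{2n} & \geq 3/4 & N & \\
& \fso_9 & 16 & 9/14 & N, \text{ one of the } \Sigma & \\
& \fsl_8 & \Lambda^4 \C^8 & 9/8 & N & \\
& \fso_{16} & 128 & 15/14 & N & \\
& G_2 & 7 & 1/2 & S^k_0 N, \ k \geq 1 &
\end{array}$
\medskip
\caption{The non-symmetric pairs with $\fs$ classical. In the first row, $2 \leq p \leq q$ and $q \geq 3$. The number $c_{\fu}(N)$ is the Casimir eigenvalue for the Killing form of $\fu$. A condition in parentheses applies only to the module preceding it.} \label{tab:Classical}
\end{table}

\subsection{Casimir operators and the level} \label{sec:Level}
The quadratic Casimir operator of an ideal of $\fu$ has the same eigenvalue on $U$ and $U^*$. Hence it acts as a scalar on any module of the first or second kind.

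This settles the pair $(\fu \oplus \fu, \fu)$. If $\lambda$ and $\mu$ are both nonzero, the mixed term of the diagonal Casimir operator on $W(\lambda) \otimes W(\mu)$ has trace zero, but it has the eigenvalue $2(\lambda,\mu) > 0$ on the highest weight vector. So one of the two factors must be trivial.

From now on $\fs$ is simple. Let $\theta$ be its highest root, normalized by $(\theta,\theta) = 2$. The \emph{level} of $W(\lambda)$ is the integer $(\lambda,\theta)$. The modules of level one are
\begin{equation} \label{LevelOne}
\begin{gathered}
\Lambda^k N \text{ for } \fsl(N), \qquad \Lambda^k_0 N \text{ for } \fsp(N), \qquad N \text{ and } \Sigma \text{ for } \fso(N), \\
7 \text{ for } G_2, \qquad 26 \text{ for } F_4, \qquad 27 \text{ and } 27^* \text{ for } E_6, \qquad 56 \text{ for } E_7.
\end{gathered}
\end{equation}
For each simple ideal $\fu_j$ of $\fu$, write its Killing form as $\kappa_j$ times the restriction of the Killing form of $\fs$. Put
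$$\sigma(\fs,\fu) = \sum_j \frac{\dim \fu_j}{\kappa_j}$$
if $\fu$ is semisimple, and $\sigma(\fs,\fu) = \infty$ otherwise.

\begin{proposition} \label{prop:Level}
If $\sigma(\fs,\fu) > \dim \fs$, then every module $W$ of the first or second kind has level one.
\end{proposition}

\begin{proof}
We work in compact real forms of $\fs$ and $\fu$, with minus the Killing form of $\fs$ as the inner product. Let $\{X_a\}$ be an orthonormal basis. On the tensor square, consider the symmetric operator
$$\Psi = \sum_a \ad X_a \otimes \ad X_a = 1 - \tfrac12 C,$$
where $C$ is the Casimir operator, normalized to equal $1$ on the adjoint module. By Lemma~\ref{lemma:Square}, $\Psi$ is positive semidefinite on the orthogonal complement of $W(2\theta)$.

For a subspace $\fp$ with orthonormal basis $\{Y_b\}$, write $P_{\fp} = \sum_b Y_b \otimes Y_b$. If $\{Z_c\}$ is an orthonormal basis of another subspace $\fp'$, then
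$$\langle \Psi P_{\fp}, P_{\fp'} \rangle = \sum_{a,b,c} \langle [X_a,Y_b], Z_c \rangle^2 = \sum_{b,c} |[Y_b,Z_c]|^2.$$
In particular,
$$\langle \Psi P_{\fp}, P_{\fs} \rangle = \dim \fp, \qquad \langle \Psi P_{\fu_i}, P_{\fu_j} \rangle = \delta_{ij} \kappa_j \dim \fu_j.$$
If $\fu$ is semisimple, the tensor $T = \sum_j \kappa_j^{-1} P_{\fu_j} - P_{\fs}$ satisfies
$$\langle \Psi T, T \rangle = \dim \fs - \sigma(\fs,\fu) < 0.$$
If $\fu$ has a center $\mathfrak{z} \neq 0$, take $T = t P_{\mathfrak{z}} - P_{\fs}$. Then $\langle \Psi T, T \rangle = \dim \fs - 2t \dim \mathfrak{z}$, which is negative for large $t$. In both cases, $T$ has a nonzero component in $W(2\theta)$.

The tensor $T$ is a combination of Casimir elements, so it lies in the kernel of the equivariant map
$$\fs \otimes \fs \to \End(W)/\C \operatorname{id}, \qquad X \otimes Y \mapsto XY.$$
Since $W(2\theta)$ occurs once in $\fs \otimes \fs$, it is contained in this kernel. For a highest root vector $e_\theta$, the nilpotent operator $e_\theta^2$ is therefore scalar on $W$, and so is zero. The representation theory of $\fsl_2$ now gives $(\lambda,\theta) \leq 1$ for the highest weight $\lambda$ of $W$.
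\end{proof}

We will also need the following restriction for pairs of equal rank.

\begin{lemma} \label{lemma:Inner}
Suppose that $\fu$ is the fixed algebra of an inner automorphism of order two or three. Then no nontrivial irreducible $\fs$-module is isotypic over $\fu$. In case {\rm (c)} of Theorem~\ref{th:Wolf}, there is no module of either kind.
\end{lemma}

\begin{proof}
Write the automorphism as $\exp(\ad \xi)$ with $\xi$ in a Cartan subalgebra of $\fu$. The operator $z = \exp \xi$ on $W$ commutes with $\fu$, and acts as $e^{\mu(\xi)}$ on a summand with highest weight $\mu$. It is not scalar, because $\fs$ acts faithfully. This proves the first claim.

In the case of order three, write $\fs = \fu \oplus \fp^+ \oplus \fp^-$ for the eigenspace decomposition. If $W$ has two summands, then $z$ has two eigenvalues. Each of $\fp^{\pm}$ then maps one eigenspace into the other and annihilates the latter. Hence $[\fp^{\pm},\fp^{\pm}] = 0$, and the pair is symmetric.
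\end{proof}

\subsection{Symmetric pairs with $\fs$ classical}
We go through Cartan's list, using the classical branching rules in \cite{GoWa09}. We start with the three families for which we do not use Proposition~\ref{prop:Level}.

\begin{enumerate}[\rm (a)]
\item $(\fsp_{2p+2q}, \fsp_{2p} \oplus \fsp_{2q})$. All $\fu$-modules are self-dual, so a module of either kind is isotypic. There are none by Lemma~\ref{lemma:Inner}.
\item $(\fsl_{2n},\fsp_{2n})$. Again $W$ must be isotypic. The adjoint module and the modules $\Lambda^k N$ with $2 \leq k \leq 2n-2$ are not. By Lemma~\ref{lemma:Product}, $W$ is some $S^k N$ or its dual, and these are irreducible over $\fu$.
\item $(\fso_{n+1},\fso_n)$ with $n \geq 4$. The restriction of $W(\lambda)$ is multiplicity free, and its highest weights are those that interlace $\lambda = (\lambda_1, \dots, \lambda_m)$. If $n = 2m-1$, all summands are self-dual, and there is only one exactly when $\lambda_1 = \cdots = \lambda_{m-1} = |\lambda_m|$. If $n = 2m$, the first kind is excluded by Lemma~\ref{lemma:Inner}. Dual highest weights can differ only in the sign of the last coordinate, so the second kind requires $\lambda = (\frac12, \dots, \frac12)$. The two summands are then dual exactly when $m$ is odd.
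\end{enumerate}

For the other pairs we have $\sigma(\fs,\fu) > \dim \fs$. This is clear when $\fu$ has a center. For $(\fsl_n,\fso_n)$ with $n \geq 3$, we have $\kappa = (n-2)/(2n)$ and $\sigma = n^2(n-1)/(n-2)$. For $(\fso_{p+q}, \fso_p \oplus \fso_q)$ with $p,q \geq 3$, the inequality reads $f(p) + f(q) > f(p+q)$ with $f(x) = \frac{x+1}{2} + \frac{1}{x-2}$, and this holds. It remains to restrict the modules \eqref{LevelOne}.

\begin{enumerate}[\rm (a)] \setcounter{enumi}{3}
\item $(\fsl_n,\fso_n)$. The module $\Lambda^k N$ is irreducible unless $2k = n$. In that case it has two non-isomorphic summands, which are dual exactly when $k$ is odd.
\item $(\fsl_{p+q}, \mathfrak{s}(\fgl_p \oplus \fgl_q))$ with $p \geq q$. For $2k \leq p+q$, the module $\Lambda^k N$ has the $\min(k,q)+1$ summands $\Lambda^{k-i} \C^p \otimes \Lambda^i \C^q$. If $k=1$, they are dual only for $p=q=1$. If $q = 1$, they have equal dimension only for $p = 2k-1$, and then they are dual.
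\item $(\fso_{p+q}, \fso_p \oplus \fso_q)$ with $p,q \geq 2$ and $p+q \geq 5$. The module $N$ is of neither kind. The module $\Sigma$ is irreducible if $p$ and $q$ are odd. Otherwise it has two summands, which differ by exchanging the half-spin modules of each factor of even size. They are dual exactly when each even size is congruent to $2$ modulo $4$.
\item $(\fso_{2n},\fgl_n)$ and $(\fsp_{2n},\fgl_n)$. The module $N$ is of the second kind. The center of $\fu$ has at least three eigenvalues on $\Lambda^k_0 N$ for $k \geq 2$, and on $\Sigma$ for $n \geq 5$. The orthogonal pairs with $n = 3,4$ are isomorphic to pairs in (e) and (f).
\end{enumerate}

\subsection{Pairs with $\fs$ exceptional}
Lemma~\ref{lemma:Inner} excludes the six pairs in Theorem~\ref{th:Wolf}~(c). It also excludes the symmetric pairs of equal rank for which all $\fu$-modules are self-dual. These are $(E_7, \fso_{12} \oplus \fsl_2)$ and all symmetric pairs in $G_2$, $F_4$ and $E_8$.

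For $(E_6,F_4)$, a module of either kind is isotypic. Up to duality, the fundamental modules of $E_6$ restrict as $52 \oplus 26$ and $\Lambda^k 26 \oplus \Lambda^{k-1} 26$ with $k=1,2,3$. None of these is isotypic, so Lemma~\ref{lemma:Product} excludes this pair.

The remaining pairs are listed in Table~\ref{tab:Exceptional}. If $\fu_j$ has Dynkin index $\iota_j$ in $\fs$, and $h^\vee$ denotes the dual Coxeter number, then $\kappa_j = h^\vee(\fu_j)/(\iota_j h^\vee(\fs))$. The table shows that Proposition~\ref{prop:Level} applies in each case. Its last column then gives the last three rows of Table~\ref{tab:Symmetric}.

\begin{table}[ht]
\small
$\begin{array}{l|l|l|l|l|l}
\fs & \dim \fs/h^\vee(\fs) & \fu & \iota_j & \sigma/h^\vee(\fs) & \text{restriction of level one module} \\ \hline
G_2 & 7/2 & \fsl_2 \ \dagger & 28 & 42 & 7 \\ \hline
F_4 & 52/9 & \fsl_2 \oplus G_2 \ \dagger & 8,1 & 31/2 & (5,1) \oplus (3,7) \\ \hline
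E_6 & 13/2 & \fsp_8 & 1 & 36/5 & 27 \\
& & \fsl_6 \oplus \fsl_2 & 1,1 & 22/3 & (15,1) \oplus (6,2) \\
& & \fso_{10} \oplus \C & & \infty & 1 \oplus 10 \oplus 16 \\
& & \fsl_3 \ \dagger & 9 & 24 & 27 \\
& & G_2 \ \dagger & 3 & 21/2 & 27 \\
& & \fsl_3 \oplus G_2 \ \dagger & 2,1 & 53/6 & (6,1) \oplus (3,7) \\ \hline
E_7 & 133/18 & \fsl_8 & 1 & 63/8 & 28 \oplus 28^* \\
& & E_6 \oplus \C & & \infty & 1 \oplus 1 \oplus 27 \oplus 27^* \\
& & \fsl_3 \ \dagger & 21 & 56 & 28 \oplus 28^* \\
& & G_2 \oplus \fsp_6 \ \dagger & 1,1 & 35/4 & (1,14) \oplus (7,6) \\
& & \fsl_2 \oplus F_4 \ \dagger & 3,1 & 185/18 & (4,1) \oplus (2,26) \\ \hline
E_8 & 124/15 & G_2 \oplus F_4 \ \dagger & 1,1 & 167/18 & \text{no module of level one}
\end{array}$
\medskip
\caption{The remaining pairs with $\fs$ exceptional. For the indices and restrictions, see \cite{Dyn52b,McPa81}.} \label{tab:Exceptional}
\end{table}

\subsection{Non-symmetric pairs with $\fs$ classical}
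For $(\fso_7,G_2)$, a module of either kind is isotypic. The fundamental modules $21 = 14 \oplus 7$ and $8 = 7 \oplus 1$ are not. Lemma~\ref{lemma:Product} leaves the modules $S^k_0 N$, which are irreducible over $G_2$ by Weyl's dimension formula.

Consider any other pair in Table~\ref{tab:Classical}. The trace form of $N$ is some multiple $\beta$ of the Killing form of $\fs$. The Casimir operators of $\fs$ and $\fu_j$, each taken for its own Killing form, have traces $\beta \dim \fs$ and $\beta \dim \fu_j/\kappa_j$ on $N$. Hence
$$\frac{\sigma(\fs,\fu)}{\dim \fs} = \frac{c_{\fu}(N)}{c_{\fs}(N)}.$$
Write $d = \dim N$. We have $c_{\fs}(N) < \frac12$ for $\fsl(N)$ and $\fsp(N)$. For $\fso(N)$ we have $d \geq 8$, so $c_{\fs}(N) = \frac{d-1}{2(d-2)} \leq \frac{7}{12}$. The values of $c_{\fu}(N)$ in the table are obtained by adding $(\nu,\nu+2\rho)/(2h^\vee)$ over the simple ideals, where $\nu$ is the highest weight and $\rho$ is half the sum of the positive roots. They are all at least $\frac{9}{14}$. By Proposition~\ref{prop:Level}, only the modules \eqref{LevelOne} need to be considered.

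To restrict them, we use that each $N$ comes from a grading of a larger Lie algebra $\ff$. This is the correspondence between isotropy irreducible and symmetric spaces explained in \cite{WaZi93}.

\subsubsection*{The case $\fs = \fsl(N)$}
By duality we may assume $2k \leq d$. The five modules $N$ are the abelian nilradicals of parabolic subalgebras with Levi factor $\fu \oplus \C$ in $\ff = \fsl_{p+q}$, $\fso_{2n}$, $\fsp_{2n}$, $E_6$ and $E_7$. By Theorem~\ref{th:Kostant}, the number $\ell_k$ of summands of $\Lambda^k N$ is a Betti number of the corresponding flag variety, and it is nondecreasing in our range. In the first three cases it counts, respectively, the partitions of $k$ in a $p \times q$ box, the partitions of $k$ into distinct parts at most $n-1$, and those into distinct parts at most $n$. In the last two cases,
$$(\ell_1, \ell_2, \dots) = (1,1,1,2,2,2,2,3) \qquad \text{and} \qquad (\ell_1, \ell_2, \dots) = (1,1,1,1,2,\dots).$$
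This gives the modules of the first kind.

A module of the second kind is self-dual over $\fu$. In the first three cases, there is some $X \in \fu$ with $\tr_N X^3 \neq 0$. For traceless $X$, expanding in eigenvalues gives
$$\tr_{\Lambda^k N} X^3 = \frac{(d-3)! \, (d-2k)}{(k-1)! \, (d-k-1)!} \tr_N X^3.$$
Self-duality thus forces $d = 2k$. With this value of $k$, the counts above give $\ell_k = 2$ only for $N = \C^2 \otimes \C^3$, $\Lambda^2 \C^5$, $S^2 \C^3$ and $S^2 \C^4$. In the first of these, the summands have dimensions $4$ and $16$. The other three are of the second kind, since
\begin{align*}
\Lambda^5 \Lambda^2 \C^5 & = W(2\omega_1 + \omega_3) \oplus W(\omega_2 + 2\omega_4), \\
\Lambda^3 S^2 \C^3 & = W(3\omega_1) \oplus W(3\omega_2), \\
\Lambda^5 S^2 \C^4 & = W(2\omega_1 + 2\omega_2) \oplus W(2\omega_2 + 2\omega_3).
\end{align*}

For $\fu = \fso_{10}$, an element $\xi$ of the center of $\fgl_5$ has eigenvalues $5,1,-3$ on $N$ with multiplicities $1,10,5$. The largest eigenvalues of $\xi$ and $-\xi$ on $\Lambda^k N$ are $k+4$ and $\min(3k,20-k)$. They differ for $4 \leq k \leq 7$, so these modules are not self-dual. For $\fu = E_6$, an element centralizing $\fso_{10}$ has eigenvalues $4,1,-2$ with multiplicities $1,16,10$. The corresponding numbers are $k+3$ and $\min(2k,30-k)$, and they differ for $5 \leq k \leq 13$.

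\subsubsection*{The case $\fs = \fsp(N)$}
For $\fu = \fsl_2 \oplus \fso_n$ and $2 \leq k \leq n$, the two highest $\fsl_2$-weights of $\Lambda^k_0 N$ are $k$ and $k-2$, with multiplicities
$$\binom{n}{k} < n \binom{n}{k-1} - \binom{n}{k-2}.$$
The Casimir operator of $\fsl_2$ is therefore not scalar, and only $N$ remains.

In the other five cases, the Heisenberg algebra $N \oplus \C$ is the nilradical of a parabolic subalgebra with Levi factor $\fu \oplus \C$ in $\ff = G_2$, $F_4$, $E_6$, $E_7$ and $E_8$. By Theorem~\ref{th:Kostant}, the numbers of summands of $\Lambda^1_0 N, \Lambda^2_0 N, \dots$ are nondecreasing and begin with, respectively,
$$(1,1), \quad (1,1,1,2), \quad (1,1,2,3), \quad (1,1,1,2), \quad (1,1,1,1,1,2).$$
This gives the modules of the first kind. The summands are pairwise non-isomorphic, so the second kind requires $\fu$ to have modules that are not self-dual. This leaves $\fu = \fsl_6$ and $k=3$. The two summands correspond to two Weyl group elements that are exchanged by the diagram automorphism of $E_6$. As this automorphism induces duality on $\fsl_6$-modules, $\Lambda^3_0 N$ is of the second kind.

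\subsubsection*{The case $\fs = \fso(N)$}
We only need to consider $\Sigma$. In the order of the table, $N$ is the isotropy module of a symmetric pair $(\ff,\fu)$ with
$$\ff = \fu \oplus \fu, \quad \fsl_n, \quad \fsl_{2n}, \quad E_6, \quad E_6, \quad \fsp_{2n+2}, \quad F_4, \quad E_7, \quad E_8.$$
We use Theorem~\ref{th:Spin} and its notation. If $m_0 > 0$, the two half-spin modules, when they exist, have the same character on $\fu$. Hence $\Sigma$ has $c$ non-isomorphic summands, each with multiplicity $2^{\lfloor (m_0-1)/2 \rfloor}$. The values are
$$\begin{array}{c|cccccc}
N & \fu \text{ of rank } n & S^2_0 \C^{2m+1} & S^2_0 \C^{2m} & \Lambda^2_0 \C^{2n} & 26 & \Lambda^4_0 \C^8 \\ \hline
m_0 & n & m & m-1 & n-1 & 2 & 2 \\
c & 1 & 1 & 2 & 1 & 1 & 3
\end{array}$$
When $c = 1$, the summand is self-dual, because the full spin module is. Thus $\Sigma$ is of the first kind for $m_0 = 2$, of the second kind for $m_0 = 3,4$, and of neither kind for $m_0 \geq 5$. When $c = 2$, we have two summands only for $S^2_0 \C^6$. Their highest weights differ in the sign of the last coordinate, so they are dual $\fso_6$-modules.

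Four cases with $m_0 = 0$ remain. For $\fsl_2 \oplus \fsp_{2n}$, the half-spin modules are the sums of $S^{n-j} \C^2 \otimes \Lambda^j_0 \C^{2n}$ over even and over odd $j$. As $n \geq 3$, the Casimir operator of $\fsl_2$ is scalar on neither. For $\fso_9$, the half-spin modules are $128$ and $44 \oplus 84$. For $\fsl_8$ and $\fso_{16}$, we have $c = 72$ and $c = 135$. The weights $\mu_{\mathcal C}$ of adjacent chambers differ by one weight of $N$, so they belong to different half-spin modules. Every chamber has at least one and at most eight neighbors. Each half-spin module therefore has at least $c/9 \geq 8$ summands.

This completes the proof of Theorem~\ref{th:Tables}. \qed

\section{All simply connected holonomic spaces} \label{sec:All}
Choose irreducible pairs $(\fl_1,\fh_1), \dots, (\fl_r,\fh_r)$ with $r \geq 0$, a compact connected group $K$ and a vector group $A = \fa$. Let $L_i$ be the connected subgroup with Lie algebra $\fl_i$ in the simply connected complex group, and let $H_i$ be the compact connected subgroup with Lie algebra $\fh_i$. Put
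$$L = K \times A \times L_1 \times \cdots \times L_r, \qquad H = K \times H_1 \times \cdots \times H_r.$$
We say that a real $L$-module $V = V_1^{n_1} \oplus \cdots \oplus V_t^{n_t}$ is \emph{admissible} if the following hold.
\begin{enumerate}[\rm (i)]
\item Each $V_j$ is as in Proposition~\ref{prop:Real}, with its nontrivial factors $W_i$, $i \geq 1$, taken from Tables~\ref{tab:Symmetric} and~\ref{tab:Classical} as in Theorem~\ref{th:Tables}.
\item The $H$-modules $V_1, \dots, V_t, \fm_1, \dots, \fm_r$ are pairwise non-isomorphic.
\item If $n_j \geq 2$, then $\End_H V_j = \End_L V_j$.
\item Either $A$ acts trivially on $V^H$ or $\dim A = 1$.
\item The algebra $\fk \oplus \fa$ acts faithfully on $V$.
\end{enumerate}
We consider the simply connected space
\begin{equation} \label{Model}
(L \ltimes V)/H \cong L_1/H_1 \times \cdots \times L_r/H_r \times A \times V,
\end{equation}
where the transitive group is taken modulo the kernel of its action.

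\begin{theorem} \label{th:All}
The simply connected holonomic spaces are exactly the spaces \eqref{Model} with $V$ admissible. Two of them are equivalent as homogeneous spaces if and only if there is an isomorphism of their pairs $(\fl,\fh)$ under which their modules $V$ correspond.
\end{theorem}

\begin{proof}
A simply connected effective homogeneous space has connected isotropy group and is determined by its pair $(\fg,\fh)$. If it is holonomic, then Theorem~\ref{th:Structure}, Lemma~\ref{lemma:Summands}, Proposition~\ref{prop:Real} and Theorem~\ref{th:Tables} give the data and the conditions (i)--(iv). The algebra $\fk$ belongs to a compact group, namely the identity component of the kernel of the isotropy action on $\fl_1 \oplus \cdots \oplus \fl_r$. The kernel of $\fk \oplus \fa$ on $V$ is a reductive ideal of $\fg$. Its semisimple part lies in $\fh$, and its center is an abelian ideal that meets the nilradical trivially. Both must vanish, which gives (v).

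Conversely, let $V$ be admissible and put $\fg = \fl \ltimes V$. An ideal of $\fg$ inside $\fh$ lies in $\fk$ and commutes with $V$, so it is zero by (v). The kernel of the action is therefore finite. The center of $\fl$ acts faithfully and semisimply on $V$, so $V$ is the nilradical. The same four results now show that the space is holonomic.

Finally, $(\fg,\fh)$ determines the nilradical $V$, the pair $(\fg/V,\fh)$ and the action of $\fg/V$ on $V$. These in turn determine $(\fg,\fh)$.
\end{proof}

\begin{example}
Modules of the second kind give the holonomic spaces
$$\frac{E_{7(7)} \ltimes \R^{56}}{\mathrm{SU}(8)/\{\pm 1\}} \qquad \text{and} \qquad \frac{(\mathrm{Sp}(1) \times \mathrm{SU}(6)) \ltimes \R^{40}}{\mathrm{Sp}(1) \times \mathrm{SU}(3)}.$$
In the second space, $\mathrm{SU}(3)$ acts on $\C^6 = S^2 \C^3$, and $\R^{40}$ is the real form of $\C^2 \otimes \Lambda^3 \C^6$. In both cases, $\End_H V = \C$ and $\End_L V = \R$. Doubling the module therefore produces a space with an invariant sub-Riemannian structure that is not Riemannian.
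\end{example}

\appendix
\section{Technical results on representations} \label{sec:App}
\subsection{Cartan products}
Let $\fs$ be a complex simple Lie algebra with highest root $\theta$, where $(\theta,\theta) = 2$, and write $c(\nu) = (\nu,\nu+2\rho)$. The first lemma can also be read from Vogel's description of $\fs \otimes \fs$, see \cite{LaMa06}. We give a direct proof.

\begin{lemma} \label{lemma:Square}
The module $W(2\theta)$ occurs once in $\fs \otimes \fs$, and every other summand $W(\nu)$ satisfies $c(\nu) \leq 2c(\theta)$.
\end{lemma}

\begin{proof}
The weight $2\theta$ has multiplicity one. Every other highest weight has the form $\nu = \theta + \beta$, where $\beta$ is zero or a root different from $\theta$. We have
$$c(\nu) = c(\theta) + c(\beta) + 2(\beta,\theta), \qquad c(\beta) \leq c(\theta), \qquad (\beta,\theta) \leq 1.$$
This proves the claim when $(\beta,\theta) \leq 0$. If $(\beta,\theta) = 1$, then $\gamma = \theta - \beta$ is minus the reflection of $\beta$ in $\theta$. It is a positive root with the same length as $\beta$, so $2(\gamma,\rho) \geq (\beta,\beta)$. Hence $c(\theta) - c(\beta) = 2 - (\beta,\beta) + 2(\gamma,\rho) \geq 2$.
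\end{proof}

\begin{lemma} \label{lemma:Product}
Let $\fu$ be a semisimple subalgebra of $\fs$, and let $\lambda$ and $\lambda'$ be dominant weights of $\fs$. If $W(\lambda + \lambda')$ is isotypic over $\fu$, then so is $W(\lambda)$.
\end{lemma}

\begin{proof}
The sum of all $W(\lambda)$ is the ring of regular functions on the simply connected group of $\fs$ that are right invariant under a maximal unipotent subgroup. The equivariant product $W(\lambda) \times W(\lambda') \to W(\lambda+\lambda')$ thus has no zero divisors. Multiplication by a fixed $\fu$-highest weight vector of $W(\lambda')$ takes $\fu$-highest weight vectors of different weights to $\fu$-highest weight vectors of different weights.
\end{proof}

\subsection{Exterior powers and spin modules}
The next result is due to Kostant \cite{Kos61}.

\begin{theorem} \label{th:Kostant}
Let $\ff_0 \oplus \fn$ be a parabolic subalgebra of a complex simple Lie algebra, with Levi factor $\ff_0$, nilradical $\fn$ and flag variety $X$. Then $H^k(\fn)$ is a sum of pairwise non-isomorphic irreducible $\ff_0$-modules, one for each minimal coset representative of length $k$ in the Weyl group. Their number is the Betti number $b_{2k}(X)$.
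\end{theorem}

If $\fn = N$ is abelian, then $H^k(\fn) = \Lambda^k N^*$. If $\fn = N \oplus \C$ is a Heisenberg algebra, then $H^k(\fn) = \Lambda^k_0 N^*$ for $2k \leq \dim N$. In our applications, the center of $\ff_0 = \fu \oplus \C$ acts on these spaces by a scalar, so the decompositions over $\ff_0$ and $\fu$ agree. The numbers $b_{2k}(X)$ are the coefficients of the quotient of the Poincar\'e polynomials of the two Weyl groups. By the hard Lefschetz theorem, they are nondecreasing for $2k \leq \dim_{\C} X$.

The last result is due to Parthasarathy \cite{Par72} for pairs of equal rank. For the general case, see \cite[Chapter~II, \S 6]{BoWa00} and \cite{Pan01}.

\begin{theorem} \label{th:Spin}
Let $\ff = \fu \oplus N$ be the eigenspace decomposition of an involution of a complex semisimple Lie algebra, and let $m_0$ be the multiplicity of the zero weight of $\fu$ in $N$. The kernels of the nonzero weights of $N$ cut the positive Weyl chamber of $\fu$ into $c$ chambers $\mathcal C$. Let $\mu_{\mathcal C}$ be half the sum of the weights of $N$ that are positive on $\mathcal C$. Then the $\mu_{\mathcal C}$ are distinct, and the spin module of dimension $2^{\lfloor \dim N/2 \rfloor}$ is isomorphic over $\fu$ to $2^{\lfloor m_0/2 \rfloor}$ copies of $\bigoplus_{\mathcal C} W(\mu_{\mathcal C})$.
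\end{theorem}

\end{document}
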